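\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hz}{\mathring H}
\newcommand{\Lz}{\mathring L}

\begin{document}
\title[A short proof for 2D surface growth with noise]{A short proof of local
existence and uniqueness for two--dimensional surface growth with white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Bl\"omker and Romito on local
existence and uniqueness for the two--dimensional surface growth equation with
space--time white noise and initial condition in $H^1$. The gradient of the
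stochastic convolution, truncated at frequency $N$, grows only logarithmically
in $N$. This fact replaces both hypercontractivity and the multiplication
theorems in $W^{s,p}$ or Besov spaces. The fixed point then requires a single
linear estimate.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the equation
\begin{equation}\label{e:sg}
  \partial_t h+\Delta^2h+\Delta|\nabla h|^2=\xi
\end{equation}
on the two--dimensional torus, where $\xi$ is space--time white noise. It is a
model for the growth of amorphous films \cite{RLH}; a survey is given in
\cite{BR15}.

The solution $z$ of the linear equation has no gradient in $L^2$, so the
non--linear term has no classical meaning. Bl\"omker and Romito \cite{BR13}
wrote $h=z+v$, after Da Prato and Debussche \cite{DD}, and defined
$\Delta|\nabla z|^2$ as a limit of Galerkin approximations. In this sense they
proved local existence and uniqueness for data in the critical space $H^1$.
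Their proof has three parts.
\begin{itemize}
  \item The product $\nabla z\cdot\nabla v$ is controlled through the regularity
    of $z$ in $W^{s,p}$, a multiplication theorem in these spaces, and their
    duality and embedding theory.
  \item The square $|\nabla z|^2$ is controlled through a discrete convolution
    inequality and, for the higher moments, Nelson's hypercontractivity theorem.
  \item In the fixed point argument the three quadratic terms are estimated
    separately, each with its own space and exponents.
\end{itemize}
Later presentations of the method work in Besov--H\"older spaces, where
paraproduct and Schauder estimates do the analytic work; see \cite{BCR} and
\cite[Section 3.1]{CC}. The general theories of singular equations
\cite{GIP,Hai} go much further.

We simplify each of the three parts. Let $X^N$ be the truncation of $\nabla z$
at frequency $N$. Its value at a point is Gaussian with variance $O(\log N)$, so
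all its $L^q$ norms grow only logarithmically. This suffices for the mixed
product, because $\nabla z$ and $X^N$ cannot be told apart by a trigonometric
polynomial of degree $N$. It also gives the higher moments of the square: the
increments of $|X^N|^2$ decay like a power of $N$ in mean square, and after the
Cauchy--Schwarz inequality the power still beats the logarithms. Finally, all
three quadratic terms lie in the same space $H^{2\epsilon-1}$, where $z$ behaves
like an element of $H^{1+\epsilon}$. One estimate therefore handles them
together.

The notion of solution and the use of Wick's formula for the second moment are
those of \cite{DD,BR13}. The weighted norm goes back to Fujita and Kato
\cite{FK}. Arguing with the frequency support of a product is the idea behind
Bony's calculus \cite{Bony}, and playing a power of the cut--off against its
logarithm goes back at least to Nelson \cite{Nel}. No result of these papers is
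used. Our tools are the Sobolev embedding, the formula for the fourth moments of
a Gaussian vector, Kolmogorov's continuity criterion and the contraction
principle.

\subsection{Notations}

Let $\mathbb{T}_2=(\mathbf{R}/2\pi\Z)^2$, $e_k=(2\pi)^{-1}e^{ik\cdot x}$ and
$\Z^2_\star=\Z^2\setminus\{0\}$. For $f=\sum_k f_ke_k$, the norm of $H^s$ is
given by $\|f\|_s^2=\sum_k(1\vee|k|)^{2s}|f_k|^2$. The subspaces with zero mean
are written $\Hz^s$ and $\Lz^2$. The projection on the modes $|k|\le N$ is
$\pi_N$. We use the Sobolev embedding in the form
\begin{equation}\label{e:sobolev}
  \|f\|_{L^{2/(1-a)}}\le c\|f\|_a,\qquad 0\le a<1 .
\end{equation}
Let $S(t)=e^{-t\Delta^2}$. Since $|k|^ae^{-t|k|^4}\le ct^{-a/4}$,
\begin{equation}\label{e:smooth}
  \|S(t)f\|_{s+a}\le ct^{-a/4}\|f\|_s,\qquad f\in\Hz^s,\quad a\ge0 .
\end{equation}
Throughout, $\epsilon\in(0,\frac12)$ is fixed and
\[
  \gamma=1-2\epsilon,\qquad \theta=\frac\epsilon4,\qquad
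  p=\frac{32}{\epsilon\gamma}.
\]
Thus $\gamma\in(0,1)$, $\frac3p<\epsilon\wedge\gamma$ and
$\frac2p<\frac\theta4$. Constants $c$ may depend on $\epsilon$, but not on time
or on the truncation. The filtration satisfies the usual conditions.

\section{Main results}

\subsection{Existence of mild solutions}

Let $W$ be a cylindrical Wiener process on $\Lz^2$, and set
\[
  z(t)=\int_0^tS(t-s)\,dW_s,\qquad X=\nabla z,\qquad X^N=\pi_NX .
\]
Let $Q^N$ be $|X^N|^2$ minus its spatial mean, so that
$\Delta Q^N=\Delta|\nabla\pi_Nz|^2$. We show in Section~\ref{s:z} that $Q^N(t)$
has a limit $Q(t)$. The distribution $\Delta Q$ is the one called
$\widetilde{\mathcal{B}}(z,z)$ in \cite{BR13}. For $u\in\Hz^{1+\epsilon}$ put
\[
  F(t,u)=|\nabla u|^2+2X(t)\cdot\nabla u+Q(t),
\]
where the mixed product is extended by continuity from smooth $u$
(Lemma~\ref{l:product}). As in \cite[(2.2)]{BR13}, $h$ is a \emph{mild solution}
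of \eqref{e:sg} if $v=h-z$ satisfies
\begin{equation}\label{e:mild}
  v(t)=S(t)h_0-\int_0^tS(t-s)\Delta F(s,v(s))\,ds .
\end{equation}
Denote by $\X_T$ the Banach space of Borel functions
$u:(0,T]\to\Hz^{1+\epsilon}$ such that
\[
  \|u\|_{\epsilon,T}=\sup_{0<t\le T}t^\theta\|u(t)\|_{1+\epsilon}<\infty .
\]

\begin{theorem}\label{t:main}
Let $h_0\in\Hz^1$ and $\epsilon\in(0,\frac12)$. There are a stopping time $\tau$
and an adapted mild solution $h=z+v$ on $[0,\tau)$ such that, almost surely,
$\tau>0$,
\[
  h\in C([0,\tau);\Lz^2),\qquad
  v\in C([0,\tau);\Hz^1)\cap C((0,\tau);\Hz^{1+\epsilon}),
\]
and $\|v\|_{\epsilon,t}\to0$ as $t\to0$. Moreover, for a number $\rho>0$
depending only on $\epsilon$, the following hold almost surely.
\begin{itemize}
  \item If $u\in\X_T$ solves \eqref{e:mild} and $\|u\|_{\epsilon,t}\le\rho$ for
    some $t>0$, then $u=v$ on $(0,T]\cap(0,\tau)$.
  \item If $\tau<\infty$, then
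    $\limsup_{t\uparrow\tau}\|v(t)\|_{1+\epsilon}=\infty$.
\end{itemize}
\end{theorem}

This is \cite[Theorem 2.1]{BR13}, together with the uniqueness and continuation
statements that follow it there. We also get continuity of $v$ in $H^1$ at time
zero. The proof consists of Sections~\ref{s:z} and~\ref{s:proof} and
Lemma~\ref{l:product}.

\subsection{Other regularizations}

The same estimates show that the choice of the Galerkin truncation is
immaterial. Let $\Phi_ne_k=\phi^n_ke_k$, where
$\phi^n_{-k}=\overline{\phi^n_k}$, $|\phi^n_k|\le1$, and $\phi^n_k\to1$ as
$n\to\infty$ for every $k$. Spectral truncations and convolutions with
non--negative mollifiers are examples.

\begin{proposition}\label{p:stab}
Theorem~\ref{t:main} holds with $\Phi_nW$ in place of $W$. Let $\Phi_nz+v_n$ be
the corresponding solution. Then for every $T>0$,
\[
  \mathbf{1}_{\{T<\tau\}}\sup_{t\le T}\|v_n(t)-v(t)\|_1\longrightarrow0
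  \qquad\text{in probability,}
\]
where the supremum is taken to be infinite if $v_n$ does not exist on $[0,T]$.
\end{proposition}

This complement is not needed for Theorem~\ref{t:main}. We do not treat the
non--diagonal regularizations or the rougher noises that are also studied in
\cite{BR13}.

\section{The stochastic convolution}\label{s:z}

The Fourier coefficients of $z$ are
$z_k(t)=\int_0^te^{-(t-s)|k|^4}\,d\beta_k(s)$, $k\in\Z^2_\star$, where
$\beta_k=\langle W,e_k\rangle$. They are jointly Gaussian and centred, and at
each time
\begin{equation}\label{e:cov}
  z_{-k}=\bar z_k,\qquad \E[z_m\bar z_n]=0\ \text{ for }m\ne n,\qquad
  \E|z_k|^2\le|k|^{-4}.
\end{equation}

\subsection{Regularity in Lebesgue spaces}

By the It\^o isometry,
\[
  \E|z_k(t)-z_k(s)|^2\le c|k|^{-4}\bigl(1\wedge|k|^4|t-s|\bigr)
  \le c|k|^{-3}|t-s|^{1/4}.
\]
Hence $\E\|z(t)-z(s)\|_0^2\le c|t-s|^{1/4}$. As $z$ is Gaussian, Kolmogorov's
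criterion gives $z\in C([0,\infty);\Lz^2)$ almost surely.

By \eqref{e:cov}, the Gaussian vector $X^N(t,x)$ satisfies
\[
  \E|X^N(t,x)|^2\le\sum_{0<|k|\le N}|k|^{-2}\le c\log(2N).
\]
Taking Gaussian moments and integrating in $x$, we obtain
\begin{equation}\label{e:log}
  \E\|X^N(t)\|_{L^q}^q\le c_q\log^{q/2}(2N),\qquad q\ge1 .
\end{equation}

\subsection{The non--linearity for the stochastic convolution}

\begin{lemma}\label{l:square}
If $1\le N\le M\le2N$ and $t\ge0$, then
\[
  \E\|Q^M(t)-Q^N(t)\|_{-\gamma}^p\le cN^{-\gamma}\log^p(2N).
\]
\end{lemma}

\begin{proof}
Let $D=Q^M(t)-Q^N(t)$. Its Fourier coefficients vanish unless $0<|k|\le4N$, and
in that range
\[
  D_k=-\frac1{2\pi}\sum(m\cdot n)z_mz_n ,
\]
where the sum runs over $m,n\in\Z^2_\star$ with $m+n=k$ and
$N<|m|\vee|n|\le M$. For jointly Gaussian centred variables,
\[
  \E[y_1y_2y_3y_4]
  =\E[y_1y_2]\E[y_3y_4]+\E[y_1y_3]\E[y_2y_4]+\E[y_1y_4]\E[y_2y_3].
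\]
Since $k\ne0$, this formula and \eqref{e:cov} show that the products $z_mz_n$
belonging to different unordered pairs $\{m,n\}$ are orthogonal, and that
$\E|z_mz_n|^2\le2|m|^{-4}|n|^{-4}$. In each pair one frequency exceeds $N$, so
\[
  \E|D_k|^2\le c\sum\frac1{|m|^2|n|^2}
  \le\frac c{N^2}\sum_{0<|m|\le2N}\frac1{|m|^2}\le\frac{c\log(2N)}{N^2}.
\]
As $\sum_{0<|k|\le4N}|k|^{-2\gamma}\le cN^{2-2\gamma}$, we get
$\E\|D\|_{-\gamma}^2\le cN^{-2\gamma}\log(2N)$.

On the other hand,
$\|D\|_{-\gamma}\le\|D\|_0\le\|X^M\|_{L^4}^2+\|X^N\|_{L^4}^2$. Therefore
\eqref{e:log}, with $q=4p-4$, gives
$\E\|D\|_{-\gamma}^{2p-2}\le c\log^{2p-2}(2N)$. The lemma follows from
\[
  \E\|D\|_{-\gamma}^p
  \le\bigl(\E\|D\|_{-\gamma}^2\bigr)^{1/2}
     \bigl(\E\|D\|_{-\gamma}^{2p-2}\bigr)^{1/2}.\qedhere
\]
\end{proof}

The increments $Q^{2^{j+1}}(t)-Q^{2^j}(t)$ are thus summable in
$L^p(\Omega;H^{-\gamma})$, uniformly in $t$. Let $Q(t)=\lim_jQ^{2^j}(t)$ where
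this limit exists in $H^{-\gamma}$, and $Q(t)=0$ elsewhere. By the lemma, the
whole sequence $Q^N(t)$ converges to $Q(t)$ in $L^p(\Omega;H^{-\gamma})$.

We measure the size of the noise by a single process,
\begin{equation}\label{e:G}
  G(t)=K(X(t))+\|Q(t)\|_{-\gamma}^{1/2},\qquad\text{where}\quad
  K(Y)=\sum_{j\ge0}2^{-j/p}\|\pi_{2^j}Y\|_{L^p}.
\end{equation}
Both $Q$ and $G$ are progressively measurable, being built from limits of
continuous adapted processes. Minkowski's inequality, \eqref{e:log} and
Lemma~\ref{l:square} give $\sup_t\E[G(t)^p]<\infty$. Hence, by Fubini's theorem,
\begin{equation}\label{e:GLp}
  G\in L^p_{\mathrm{loc}}([0,\infty))\qquad\text{almost surely.}
\end{equation}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We argue pathwise, on the event of full probability where $z$ is continuous and
\eqref{e:GLp} holds. Since
$F(t,u)-F(t,u')=(\nabla u+\nabla u'+2X(t))\cdot\nabla(u-u')$,
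Lemma~\ref{l:product} gives, for almost every $t$,
\begin{equation}\label{e:F}
\begin{gathered}
  \|F(t,0)\|_{-\gamma}\le G(t)^2,\\
  \|F(t,u)-F(t,u')\|_{-\gamma}
  \le c\bigl(\|u\|_{1+\epsilon}+\|u'\|_{1+\epsilon}+G(t)\bigr)
      \|u-u'\|_{1+\epsilon}.
\end{gathered}
\end{equation}
These are the bounds that would hold if $z(t)$ were an element of
$H^{1+\epsilon}$ with norm $G(t)$.

\subsubsection*{The linear estimate}

For a function $g\ge0$ of time and an $H^{-\gamma}$--valued function $f$, set
\[
  [g]_t=\Bigl(\frac1t\int_0^t\bigl(s^\theta g(s)\bigr)^p\,ds\Bigr)^{1/p},
  \qquad \I f(t)=\int_0^tS(t-s)\Delta f(s)\,ds .
\]
The bracket controls both the unknown and the noise:
\begin{equation}\label{e:bracket}
  \bigl[\|u(\cdot)\|_{1+\epsilon}\bigr]_t\le\|u\|_{\epsilon,t},\qquad
  [G]_t\le\eta(t):=t^{\theta-1/p}\|G\|_{L^p(0,t)} .
\end{equation}

\begin{lemma}\label{l:linear}
Let $f$ be measurable with $\|f\|_{-\gamma}\le g_1g_2$ almost everywhere, where
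$[g_1]_t$ and $[g_2]_t$ are bounded on $(0,T]$. Then
\[
  \|\I f(t)\|_{1+\sigma}\le ct^{-\sigma/4}[g_1]_t[g_2]_t,
  \qquad 0\le\sigma\le\tfrac32\epsilon,\quad 0<t\le T,
\]
and $\I f\in C([0,T];\Lz^2)\cap C((0,T];\Hz^{1+\epsilon})$.
\end{lemma}

\begin{proof}
Let $a=2\theta-\frac\sigma4$ and $\frac1r=1-\frac2p$. By \eqref{e:smooth},
$S(t)\Delta$ maps $H^{-\gamma}$ to $\Hz^{1+\sigma}$ with norm at most
$ct^{a-1}$. H\"older's inequality with exponents $p,p,r$ gives
\[
  \int_0^t(t-s)^{a-1}g_1g_2\,ds
  \le t^{2/p}[g_1]_t[g_2]_t
      \Bigl(\int_0^t(t-s)^{(a-1)r}s^{-2\theta r}\,ds\Bigr)^{1/r}.
\]
The last integral converges, because $a\ge\frac\theta2>\frac2p$ and
$2\theta r<1$. By scaling, the right--hand side equals
$ct^{a-2\theta}[g_1]_t[g_2]_t$, which is the stated bound.

The same inequality with $a=1$ shows that $f\in L^1(0,T;H^{-\gamma})$, so each
$\pi_N\I f$ is continuous on $[0,T]$. By the bound with $\sigma=0$, these
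functions converge to $\I f$ in $L^2$ uniformly on $[0,T]$. By the bound with
$\sigma=\frac32\epsilon$, they converge in $H^{1+\epsilon}$ locally uniformly on
$(0,T]$.
\end{proof}

\subsubsection*{The contraction and self--mapping properties}

Let $\T u$ be the right--hand side of \eqref{e:mild} with $u$ in place of $v$,
and let $R(t)=\|S(\cdot)h_0\|_{\epsilon,t}$. By \eqref{e:smooth},
\[
  R(t)\le c\|h_0-\pi_Nh_0\|_1+t^\theta\|\pi_Nh_0\|_{1+\epsilon}
  \qquad\text{for every }N,
\]
so $R(t)\to0$ as $t\to0$. Thus $R$ and $\eta$ are continuous and
non--decreasing, and they vanish at $0$.

Apply Lemma~\ref{l:linear} with $\sigma=\epsilon$, using \eqref{e:F} and
\eqref{e:bracket}. It shows that $\T$ maps $\X_T$ into
$\X_T\cap C([0,T];\Lz^2)\cap C((0,T];\Hz^{1+\epsilon})$, and that for a constant
$c_0=c_0(\epsilon)$,
\begin{equation}\label{e:T}
\begin{gathered}
  \|\T0\|_{\epsilon,T}\le R(T)+c_0\eta(T)^2,\\
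  \|\T u-\T u'\|_{\epsilon,T}
  \le c_0\bigl(\|u\|_{\epsilon,T}+\|u'\|_{\epsilon,T}+\eta(T)\bigr)
      \|u-u'\|_{\epsilon,T}.
\end{gathered}
\end{equation}
Set $\rho=1/(6c_0)$ and suppose that
\begin{equation}\label{e:small}
  R(T)+\eta(T)\le\rho/2 .
\end{equation}
Then $\T$ has Lipschitz constant at most $\frac12$ on the closed ball of radius
$\rho$ in $\X_T$, and $\|\T0\|_{\epsilon,T}\le\rho/2$. So $\T$ maps the ball
into itself and has exactly one fixed point $v$ there. Since
$\|v\|_{\epsilon,t}\le\|\T0\|_{\epsilon,t}+\frac12\|v\|_{\epsilon,t}$,
\begin{equation}\label{e:apriori}
  \|v\|_{\epsilon,t}\le2R(t)+2c_0\eta(t)^2,\qquad t\le T .
\end{equation}
In particular $\|v\|_{\epsilon,t}\to0$ as $t\to0$. Lemma~\ref{l:linear} with
$\sigma=0$ now gives
$\|v(t)-S(t)h_0\|_1\le c(\|v\|_{\epsilon,t}+\eta(t))^2\to0$, so $v$ is also
continuous in $H^1$ at $0$.

We may take for $T$ the time
\begin{equation}\label{e:tau}
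  \tau_1=1\wedge\inf\{t:\ R(t)+\eta(t)\ge\rho/4\}.
\end{equation}
It is positive, and it is a stopping time because $R+\eta$ is continuous and
adapted. The iterates $\T^n0$ are defined for all times and are adapted, and
they converge to $v$ on $[0,\tau_1]$. Hence $v$ is adapted, and $h=z+v$ is a
local solution with the required regularity.

\subsubsection*{Continuation}

By the semigroup property, \eqref{e:mild} can be restarted at any $t_0>0$ with
initial condition $v(t_0)$. The argument above applies to the restarted
equation, for which
\begin{equation}\label{e:restart}
  R(t)\le t^\theta\|v(t_0)\|_{1+\epsilon},\qquad
  \eta(t)=t^{\theta-1/p}\|G\|_{L^p(t_0,t_0+t)} .
\end{equation}
Given $v$ on $[0,\tau_i]$, restart at $\tau_i$ and define $\tau_{i+1}-\tau_i$ by
\eqref{e:tau}. As before, $\tau_{i+1}$ is a stopping time and the extension is
adapted. By \eqref{e:restart}, both $R(t)$ and $\eta(t)^2$ are $O(t^\theta)$, so
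\eqref{e:apriori} shows that the new piece is bounded in $H^{1+\epsilon}$. The
extended function is therefore a fixed point of $\T$ in $\X_{\tau_{i+1}}$, and
so it has the stated continuity.

Let $\tau=\lim_i\tau_i$. If $\tau<\infty$, then
$\delta_i=\tau_{i+1}-\tau_i\to0$, and for large $i$,
\[
  \rho/4\le\delta_i^\theta\|v(\tau_i)\|_{1+\epsilon}
     +\delta_i^{\theta-1/p}\|G\|_{L^p(0,\tau)} .
\]
This forces $\|v(\tau_i)\|_{1+\epsilon}\to\infty$.

\subsubsection*{Uniqueness}

Let $u$ be as in the theorem. On a short interval $u$ and $v$ both lie in the
ball where $\T$ is a contraction, so they agree there. Both are continuous for
positive times. Suppose that they agree up to some $t_0\in(0,T\wedge\tau)$. Then
$u(t_0+\cdot)$ and $v(t_0+\cdot)$ solve the same restarted equation, and their
norms in $\X_t$ are $O(t^\theta)$. By the contraction property they agree beyond
$t_0$. Hence $u=v$ on $(0,T]\cap(0,\tau)$. \qed

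\section{Other regularizations}

\begin{proof}[Proof of Proposition~\ref{p:stab}]
We use the subscript $n$ for the objects built from $\Phi_nz$. Since
$|\phi^n_k|\le1$, the bounds of Section~\ref{s:z} hold for them uniformly in
$n$. This gives Theorem~\ref{t:main} for $\Phi_nW$. Set
\[
  d_n=K(X_n-X)+\|Q_n-Q\|_{-\gamma}^{1/2}.
\]
Each term in the dyadic series for $K(X_n-X)$ and for $Q_n-Q$ involves finitely
many modes, so it tends to zero as $n\to\infty$. Moreover \eqref{e:log} and
Lemma~\ref{l:square} provide summable bounds that do not depend on $n$. Hence
$d_n\to0$ in $L^p((0,T)\times\Omega)$ for every $T$. It is therefore enough to
prove almost sure convergence along any subsequence for which $d_n\to0$ in
$L^p_{\mathrm{loc}}([0,\infty))$ almost surely.

We have $G_n\le G+d_n$. By the margin between \eqref{e:tau} and \eqref{e:small},
for large $n$ the map $\T_n$ satisfies \eqref{e:small} with $T=\tau_1$, so $v_n$
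exists on $[0,\tau_1]$. By Lemma~\ref{l:product},
\[
  \|F_n(t,v)-F(t,v)\|_{-\gamma}\le c\,d_n\bigl(\|v\|_{1+\epsilon}+d_n\bigr).
\]
The contraction property and Lemma~\ref{l:linear} then give
\[
  \|v_n-v\|_{\epsilon,\tau_1}\le2\|\T_nv-\T v\|_{\epsilon,\tau_1}
  \longrightarrow0 .
\]
Thus $v_n(\tau_1)\to v(\tau_1)$ in $H^{1+\epsilon}$. By \eqref{e:F} and
Lemma~\ref{l:linear} with $\sigma=0$, also $v_n\to v$ in $C([0,\tau_1];H^1)$.

The argument can be repeated on each $[\tau_i,\tau_{i+1}]$, since a change of
the initial condition that is small in $H^{1+\epsilon}$ changes $R$ and $\T$ by
a small amount. If $T<\tau$, finitely many of these intervals cover $[0,T]$.
\end{proof}

\appendix
\section{Bounds on the non--linear operator}

Recall the definition of $K$ in \eqref{e:G}.

\begin{lemma}\label{l:product}
Let $w,w'$ be vector fields whose components are trigonometric polynomials, and
let $Y$ be a vector--valued distribution with $K(Y)<\infty$. Then
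\[
  \|w\cdot w'\|_{-\gamma}\le c\|w\|_\epsilon\|w'\|_\epsilon,\qquad
  \|Y\cdot w\|_{-\gamma}\le cK(Y)\|w\|_\epsilon .
\]
Both products therefore extend by continuity to $w,w'\in H^\epsilon$, with the
same bounds.
\end{lemma}

\begin{proof}
We test against a trigonometric polynomial $\varphi$. Since
$2\epsilon+\gamma=1$, H\"older's inequality and \eqref{e:sobolev} give the first
bound:
\[
  |\langle w\cdot w',\varphi\rangle|
  \le\|w\|_{L^{2/(1-\epsilon)}}\|w'\|_{L^{2/(1-\epsilon)}}
     \|\varphi\|_{L^{2/(1-\gamma)}}
  \le c\|w\|_\epsilon\|w'\|_\epsilon\|\varphi\|_\gamma .
\]

For the second, write $w=\sum_{i\ge0}w^i$, with $w^0=\pi_1w$ and
$w^i=(\pi_{2^i}-\pi_{2^{i-1}})w$ for $i\ge1$. Write
$\varphi=\sum_{j\ge0}\varphi^j$ in the same way. With $q=2p/(p-1)$,
\eqref{e:sobolev} gives
\[
  \|w^i\|_{L^q}\le c\|w^i\|_{1/p}\le c\,2^{-2i/p}\|w\|_{3/p},
\]
and likewise for $\varphi^j$. The frequencies of $w^i\varphi^j$ have modulus at
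most $2^i+2^j\le2^{i+j+1}$. Hence
\[
\begin{aligned}
  |\langle Y,w^i\varphi^j\rangle|
  &=|\langle\pi_{2^{i+j+1}}Y,w^i\varphi^j\rangle|
   \le2^{(i+j+1)/p}K(Y)\|w^i\|_{L^q}\|\varphi^j\|_{L^q}\\
  &\le c\,2^{-(i+j)/p}K(Y)\|w\|_{3/p}\|\varphi\|_{3/p}.
\end{aligned}
\]
Sum over $i$ and $j$, and recall that $\frac3p<\epsilon\wedge\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCR}
D.~Bl\"omker, G.~Cannizzaro, and M.~Romito, \emph{Random initial conditions for
semi-linear PDEs}, arXiv:1707.04956.

\bibitem{BR13}
D.~Bl\"omker and M.~Romito, \emph{Local existence and uniqueness for a
two-dimensional surface growth equation with space--time white noise},
arXiv:1307.4034.

\bibitem{BR15}
D.~Bl\"omker and M.~Romito, \emph{Stochastic PDEs and lack of regularity: a
surface growth equation with noise: existence, uniqueness, and blow-up},
Jahresber. Dtsch. Math.-Ver. \textbf{117} (2015), 233--286.

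\bibitem{Bony}
J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les
\'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole
Norm. Sup. (4) \textbf{14} (1981), 209--246.

\bibitem{CC}
A.~Chandra and I.~Chevyrev, \emph{Non-Gaussianity of invariant measures to SPDEs
in Da Prato--Debussche regime}, arXiv:2501.06612.

\bibitem{DD}
G.~Da Prato and A.~Debussche, \emph{Two-dimensional Navier--Stokes equations
driven by a space-time white noise}, J. Funct. Anal. \textbf{196} (2002),
180--210.

\bibitem{FK}
H.~Fujita and T.~Kato, \emph{On the Navier--Stokes initial value problem. I},
Arch. Rational Mech. Anal. \textbf{16} (1964), 269--315.

\bibitem{GIP}
M.~Gubinelli, P.~Imkeller, and N.~Perkowski, \emph{Paracontrolled distributions
and singular PDEs}, Forum Math. Pi \textbf{3} (2015), e6.

\bibitem{Hai}
M.~Hairer, \emph{A theory of regularity structures}, Invent. Math. \textbf{198}
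(2014), 269--504.

\bibitem{Nel}
E.~Nelson, \emph{A quartic interaction in two dimensions}, Mathematical Theory
of Elementary Particles, M.I.T. Press, 1966, pp.~69--73.

\bibitem{RLH}
M.~Raible, S.~J. Linz, and P.~H\"anggi, \emph{Amorphous thin film growth:
minimal deposition equation}, Phys. Rev. E \textbf{62} (2000), 1691--1705.

\end{thebibliography}
\end{document}
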